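# Plateau's problem for intrinsic graphs in the Heisenberg group: the sharp constant, uniqueness, and regularity of $C^1_H$ minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monti and Vianello solved Plateau's problem for intrinsic graphs in $\mathbb H^1$ over convex lens-shaped domains, within a restricted class of competitors, when a parameter $\zeta$ is less than $0.0385\ldots$. We remove the convexity assumption and the restriction on competitors, prove uniqueness, and replace the smallness condition by $\zeta\le1$, which is sharp. This follows from a criterion valid for all Jordan domains and continuous data. We also prove that every $C^1_H$ area minimizer is ruled and locally Lipschitz. This solves the Bernstein problem for $C^1_H$ intrinsic graphs.

## 1. Introduction

The Heisenberg group $\mathbb H^1$ is $\mathbb R^3$ with the horizontal fields $X=\partial_x+2y\partial_t$ and $Y=\partial_y-2x\partial_t$. We put $z=(2xy-t)/4$ and write points as $(y,z,x)$. Then
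$$X=\partial_x,\qquad Y=\partial_y+x\partial_z .$$
The intrinsic graph and epigraph of a function $u$ on an open set $D\subset\mathbb R^2$ become $S_u=\{x=u(y,z)\}$ and $E_u=\{x>u(y,z)\}$. We compute the horizontal perimeter $\operatorname{Per}$ with the measure $dy\,dz\,dx$, which changes it only by a constant factor. The area of $u$ is $\mathcal A_D(u)=\operatorname{Per}(E_u;D\times\mathbb R)$.

For continuous $u$, let $\mathcal Bu=u_y+(u^2/2)_z$ in the sense of distributions. We call $u$ *intrinsic Lipschitz* if $\mathcal Bu\in L^\infty_{loc}$, and *of class $C^1_H$* if $\mathcal Bu$ is continuous. For intrinsic Lipschitz $u$ one has [CMPS]
$$\mathcal A_D(u)=\int_D W(\mathcal Bu),\qquad W(m)=\sqrt{1+m^2}.$$
A *minimizer* is an intrinsic Lipschitz function whose area cannot be decreased by an intrinsic Lipschitz modification on a compact set. A graph is *ruled* if each of its points lies on a horizontal straight line that stays in the graph until it reaches the boundary of the domain.

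### Previous results

A *lens* is a domain $D=\{z\in I,\ \gamma_1(z)<y<\gamma_2(z)\}$, where $I$ is a bounded open interval and $\gamma_1<0<\gamma_2$ are Lipschitz functions vanishing on $\partial I$. For $\phi\in C(\partial D)$ put $\phi_i(z)=\phi(\gamma_i(z),z)$. Taking maxima over $i=1,2$, define
$$\zeta=\big(\|\gamma\|_\infty+\tfrac14\operatorname{Lip}\gamma\big)\big(4\|\phi\|_\infty+\operatorname{Lip}\phi\big),\qquad 
\kappa=\|\gamma\|_\infty\operatorname{Lip}\phi+\|\phi\|_\infty\operatorname{Lip}\gamma .$$
Here $\zeta$ is the parameter of [MV], written in our coordinates. Note that $\kappa<\zeta$ unless $\phi\equiv0$.

Monti and Vianello [MV, Theorems 1.1 and 1.3] construct a ruled parametric surface spanning the graph of $\phi$ when $\zeta<1$. For convex $D$ they show that it is a Lipschitz intrinsic graph if $\zeta<(\sqrt{129}-11)/4\approx0.089$. They prove minimality if $\zeta<(\sqrt{721}-25)/48\approx0.039$. Their competitors are compact perturbations inside an auxiliary right cylinder, and intrinsic graphs that are also right graphs.

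They also prove [MV, Theorem 5.1] that a minimizer is ruled and locally Lipschitz under a hypothesis which implies, near every point $(y_0,z_0)$,
$$\operatorname{Lip}u(y,\cdot)=o(|y-y_0|^{-1}).\tag{1.1}$$

Entire stable graphs are known to be vertical planes if they are locally Lipschitz [NS], or if $u\in W^{1,q}_{loc}$ with $q>4$ and $u_z$ is locally exponentially integrable [NSV]. Young [Y] proved the same for entire ruled area-minimizing graphs and left the $C^1_H$ case open. Whether $C^1_H$ minimizers are ruled is posed as an open question in [NSV]. The optimal regularity for the Bernstein theorem in $\mathbb H^1$ is listed as open in [GV].

### New results

Two points are *aligned* if they lie on a common horizontal line. Let $D$ be a bounded Jordan domain, let $\phi\in C(\partial D)$, and let $\Gamma$ be the graph of $\phi$.

A measurable set $F\subset D\times\mathbb R$ *spans* $\Gamma$ if it coincides with $D\times\mathbb R$ near each point of $\partial D\times\mathbb R$ above $\Gamma$, and is empty near each point below $\Gamma$. For example, $E_v$ spans $\Gamma$ for every $v\in C(\bar D)$ with $v=\phi$ on $\partial D$.

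**Theorem 1.** *Assume that*

> (U) *each point of $\Gamma$ is aligned with at most one other point of $\Gamma$.*

*Then there is $u\in C(\bar D)$, with $u=\phi$ on $\partial D$, such that:*

1. *$S_u$ is ruled, and $u$ and $\mathcal Bu$ are locally Lipschitz in $D$.*
2. *$\mathcal A_D(u)\le\operatorname{Per}(F;D\times\mathbb R)$ for every $F$ spanning $\Gamma$.*
3. *If $U\subset\mathbb H^1$ is any open set and $\partial E\cap U\subset S_u$, then $\operatorname{Per}(E;U)\le \operatorname{Per}(F;U)$ whenever $E\triangle F\Subset U$.*
4. *If $\mathcal A_D(u)<\infty$, equality holds in 2 only when $F=E_u$ up to a null set.*

**Corollary 2.** *Condition* (U) *holds, and $\mathcal A_D(u)<\infty$, in the following cases.*

* (i) *$D$ is a lens, not necessarily convex, and $\kappa<1$. This includes all data with $\zeta\le1$. If $D$ is convex, then also $u\in\operatorname{Lip}(D)$.*
* (ii) *$D$ is a round disc in the $(y,t)$-plane, and $\phi$ has Lipschitz constant less than $1/4$ as a function of the angle.*

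*In both cases $u$ is the unique minimizer of $\mathcal A_D$ among all continuous extensions of $\phi$.*

The *blow-ups* of $u$ at $w=(y_0,z_0)$ are
$$u_{w,r}(y,z)=r^{-1}\big[u(y_0+ry,\ z_0+r\,u(w)y+r^2z)-u(w)\big].$$
We call $w$ *flat* if, for some sequence $r_j\downarrow0$, they converge locally uniformly to a function independent of $z$.

**Theorem 3.** *For a minimizer $u$ on an open set $\Omega$, the following are equivalent:*

* (a) *every point of $\Omega$ is flat;*
* (b) *$u\in C^1_H(\Omega)$;*
* (c) *$u_z\in L^3_{loc}(\Omega)$;*
* (d) *$S_u$ is ruled, and $u$ and $\mathcal Bu$ are locally Lipschitz in the Euclidean sense.*

Condition (1.1) implies (a), so this contains [MV, Theorem 5.1]. Some hypothesis is needed, since there are entire minimizers that are singular along a line [P, MSV].

**Corollary 4.** *An entire minimizer of class $C^1_H$ has the form $u=ay+b$.*

**Theorem 5 (sharpness).** *For every $\varepsilon>0$ there are a convex lens and two boundary data, each with $\zeta<1+\varepsilon$, such that:*

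* (i) *no $C^1_H$ or locally Lipschitz minimizer attains the first datum continuously;*
* (ii) *the second datum has uncountably many locally Lipschitz extensions of least area.*

Joining aligned boundary points is the construction of Pauls [P] and of [MV]. Proving minimality by counting intersections with horizontal lines is an idea of Young [Y], and Theorem 5(ii) is a compact version of his non-uniqueness example in a slab. Case 1 of Section 5 is a form of the instability of graphical strips [DGN, Y]. The main new tools are a sliding principle for horizontal segments (Section 4) and a reflection argument (Section 5).

## 2. Horizontal lines

The horizontal lines not parallel to $X$ are the curves
$$\ell_P(y)=(y,P(y),P'(y)),\qquad P(y)=c_0+c_1y+\tfrac m2y^2 .$$
We call $m$ the *slope*. Points $p=(y,z,x)$ and $p'=(y',z',x')$ are aligned exactly when the antisymmetric function
$$Q(p,p')=z'-z-\tfrac12(y'-y)(x+x')$$
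vanishes. Put
$$P[y,y']=P(y)+\tfrac12(y'-y)P'(y)=c_0+\tfrac{c_1}2(y+y')+\tfrac m2yy' .$$
Then
$$Q\big(\ell_P(y),\ell_{\tilde P}(y')\big)=(\tilde P-P)[y,y'],\tag{2.1}$$
which is affine in each of $y$ and $y'$.

For $F$ measurable and $U$ open, let $N_F(P)$ be the essential variation of $1_F$ along $\ell_P\cap U$. We use the kinematic formula
$$\operatorname{Per}(F;U)=\frac12\int N_F(P)\,\frac{dc_0\,dc_1\,dm}{(1+m^2)^{3/2}}.\tag{2.2}$$
To prove it, fix $m$. The map $(y,c_0,c_1)\mapsto\ell_P(y)$ preserves volume and carries $\partial_y$ to $Y+mX$. One-dimensional slicing [AFP, Theorem 3.103] gives $\int N_F\,dc_0\,dc_1=|(Y+mX)1_F|(U)$. Now put $m=\tan\vartheta$ and use $\int_{-\pi/2}^{\pi/2}|\cos(\vartheta-\vartheta_0)|\,d\vartheta=2$. If the perimeter is infinite, at most one directional variation is finite, so both sides are infinite.

## 3. Plateau's problem

**Proposition 3.1.** *Let $\alpha,\beta:[0,1]\to\Gamma$ parametrize two complementary arcs, with $\alpha(0)=\beta(0)$ and $\alpha(1)=\beta(1)$. Let $a(s),b(s)$ be their $y$-coordinates. Assume that $a(s)<b(s)$ and $Q(\alpha(s),\beta(s))=0$ for $0<s<1$. Assume also that, for $s<s'$ with $(s,s')\ne(0,1)$,*
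$$Q(\alpha(s),\alpha(s')),\ Q(\beta(s),\beta(s'))>0,\qquad Q(\alpha(s),\beta(s')),\ Q(\beta(s),\alpha(s'))\ge0.\tag{3.1}$$
*Then the horizontal segments $R_s$ from $\alpha(s)$ to $\beta(s)$ form the graph of a function $u\in C(\bar D)$ satisfying conclusions 1–3 of Theorem 1.*

*Proof.* Write $R_s=\ell_{P_s}([a(s),b(s)])$. The segments $R_0,R_1$ are points. By (2.1), the values of $Q$ on $R_s\times R_{s'}$ are convex combinations of the four numbers in (3.1). Hence
$$\text{for }s<s',\quad Q>0\text{ on }R_s\times R_{s'}\text{, except possibly at pairs of endpoints.}\tag{3.2}$$

*Graph property.* The map $(y,s)\mapsto\ell_{P_s}(y)$ is continuous on the compact set $T=\{0\le s\le1,\ a(s)\le y\le b(s)\}$. This holds also at $s=0,1$, since $P_s'$ lies between its endpoint values.

Points with the same $(y,z)$-projection are aligned, and distinct points of $\Gamma$ have distinct projections. So (3.2) shows that $\Psi(y,s)=(y,P_s(y))$ is injective. Also $\Psi(\partial T)=\partial D$. By invariance of domain, $\Psi(\operatorname{int}T)$ is open. It is bounded, connected and relatively closed in $\mathbb R^2\setminus\partial D$, so it equals $D$. Thus $u(\Psi(y,s))=P_s'(y)$ defines a continuous extension of $\phi$ with ruled graph.

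*Regularity.* Fix $(y_0,s_0)\in\operatorname{int}T$. For some $r>0$, the intervals $[a(s),b(s)]$ with $s$ near $s_0$ contain $[y_0-2r,y_0+2r]$. Let $d=P_{s'}-P_s$ for two such parameters $s<s'$. For $|y-y_0|\le r$, the numbers
$$d[y,y\pm r]=d(y)\pm\tfrac r2d'(y),\qquad d[y-r,y+r]=d(y)-\tfrac{r^2}2d'',$$
$$d(y-r)+d(y+r)=2d(y)+r^2d''$$
are nonnegative. Therefore, with a constant $c$ depending only on $r$,
$$|d'(y)|+|d''|\le c\,|d(y)|.\tag{3.3}$$
So $u$ and the slope of the ruling are locally Lipschitz in $z$. They are also Lipschitz along rulings, hence locally Lipschitz. By the chain rule the slope equals $\mathcal Bu$. It also follows that $\{P_s:0<s<1\}$ is a null set in the three-dimensional space of lines.

*Minimality.* Let $E=E_u$ and $U=D\times\mathbb R$, and let $F$ span $\Gamma$. Take a line $\ell_P$ that contains no ruling and has $N_E(P)>0$. It meets $S_u$, so by (3.2) it meets $S_u\cup\Gamma$ exactly once. Hence $N_E(P)=1$, and $1_E$ takes different values near the two ends of one component of $\ell_P\cap U$.

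These ends are not on $\Gamma$, so $1_F=1_E$ near them, and $N_F(P)\ge1$. Thus $N_E\le N_F$ almost everywhere, and (2.2) gives conclusion 2. The same argument gives conclusion 3. ∎

**Lemma 3.2.** *Condition* (U) *implies the hypotheses of Proposition 3.1.*

*Proof.* Orient $\Gamma$. Let $K_\pm=\{p\in\Gamma:\pm Q(p,\cdot)\ge0\text{ on }\Gamma\}$. These closed sets are disjoint by (U). Let $O$ be the complement of their union.

For $p\in O$, the function $Q(p,\cdot)$ has exactly one zero $\iota(p)\neq p$, and changes sign there. Let $\sigma(p)$ be its sign on the arc from $p$ to $\iota(p)$. Strict signs persist when $p$ is perturbed, so $\iota$ is continuous and $\sigma$ is locally constant on $O$.

Distinct aligned points of $\Gamma$ have different $y$-coordinates. If $O=\Gamma$, the continuous nonvanishing function $y(\iota p)-y(p)$ would change sign under $\iota$, which is impossible. So $O\ne\Gamma$.

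Suppose $p\in K_+$. Choose a short closed arc $J$ around $p$ containing no other point aligned with $p$. For $r\ne p$ close to $p$, the function $Q(r,\cdot)$ is negative at $p$ and positive at both ends of $J$. So its two zeros $r,\iota(r)$ lie in $J$, on opposite sides of $p$, and it is positive outside $J$. This has three consequences.

* As $r\to p$, we have $\iota(r)\to p$ from the other side.
* The sign $\sigma$ switches at $p$.
* If $p'\ne p$ is aligned with $p$, then $Q(p',\cdot)$ is negative on both sides of $p$. Hence $p'\in K_-$.

Two points of $K_+$ would be aligned, by antisymmetry. So $K_+=\{p\}$. The same reasoning applies to $K_-$. Since $\sigma$ switches an even number of times, $K_+$ and $K_-$ are both single points. Moreover, $\iota$ is a continuous involution of $O$ that exchanges its two arcs and extends continuously by fixing these points.

Let $\alpha$ parametrize one arc from $K_+$ to $K_-$, and put $\beta=\iota\circ\alpha$. Exchanging the arcs if necessary, we have $a<b$ on $(0,1)$. By (U), the four functions in (3.1) do not vanish on the connected set $\{s<s'\}\setminus\{(0,1)\}$. They are positive for $s=0$, hence everywhere. ∎

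**Proof of Theorem 1.** Only conclusion 4 remains. Put $\bar S=S_u\cup\Gamma$. By (U) and (3.2), two distinct aligned points of $\bar S$ lie on one ruling or are the points $R_0,R_1$.

Take $p=(y_0,z_0,x_0)\in(D\times\mathbb R)\setminus S_u$, not on a horizontal line through both $R_0$ and $R_1$. This excludes only a null set. Let $M_\pm$ be the set of slopes $m$ for which the line through $p$ meets $\bar S$ at a point with $\pm(y-y_0)>0$.

The sets $M_\pm$ are closed, because $\bar S$ is compact and $p\notin\bar S$. They are disjoint, because $p$ is on no ruling. They are nonempty: for small $h$ of either sign, the line with $m=-2(x_0-u(y_0,z_0))/h$ crosses $S_u$ between $y_0$ and $y_0+h$. Since $\mathbb R$ is connected, some line $\ell_P$ through $p$ misses $\bar S$. So do all nearby lines.

If equality holds in conclusion 2 and the area is finite, then $N_F=N_{E_u}=0$ for almost all of these lines. On each component of such a line in $D\times\mathbb R$, the functions $1_F$ and $1_{E_u}$ are essentially constant and agree near the ends. By Fubini's theorem, $F=E_u$ almost everywhere near $p$. ∎

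**Proof of Corollary 2.** (i) Let $p_i(s)=(\gamma_i(s),s,\phi_i(s))$. For $p=(y,z,x)\in\Gamma$,
$$\frac d{ds}Q(p,p_i(s))=1-\tfrac12\gamma_i'(\phi_i+x)-\tfrac12(\gamma_i-y)\phi_i'\in[1-\kappa,1+\kappa].\tag{3.4}$$
So $Q(p,\cdot)$ has at most one zero on each closed arc, which gives (U). The extension of $\phi$ that is affine in $y$ has gradient $O(1/(\gamma_2-\gamma_1))$, which is integrable on $D$. Hence $\mathcal A_D(u)<\infty$.

By (3.4), the ruling $P_s$ joins $p_1(s)$ to $p_2(\lambda(s))$, where $\lambda$ is increasing and bi-Lipschitz. If $D$ is convex, then $|\gamma_1(s)|\ge c\operatorname{dist}(s,\partial I)$. So the slope
$$m=\frac{\phi_2(\lambda(s))-\phi_1(s)}{\gamma_2(\lambda(s))-\gamma_1(s)}$$
is bounded. Put $q=\partial_sP_s$, $a=\gamma_1(s)$ and $b=\gamma_2(\lambda(s))$. Differentiating the boundary conditions gives
$$q(a)=1-\phi_1\gamma_1',\qquad q(b)=\lambda'(1-\phi_2\gamma_2'),$$
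$$q'(a)=\phi_1'-m\gamma_1',\qquad q'(b)=\lambda'(\phi_2'-m\gamma_2').$$
Also $q[a,b]=1+\frac{b-a}2\phi_1'-\frac{\phi_1+\phi_2}2\gamma_1'\ge1-\kappa$. On $[a,b]$, the value $q(y)$ is a convex combination of $q(a)$, $q[a,b]$ and $q(b)$, so it has a uniform positive lower bound. Thus $u_z=q'/q$ and $u_y=m-uu_z$ are bounded, and $u\in\operatorname{Lip}(D)$.

(ii) Parametrize $\partial D$ by $(y_0+r\cos\vartheta,\ z_0+\frac r4\sin\vartheta)$. Distinct points with parameters $\vartheta,\vartheta'$ are aligned exactly when
$$\tfrac12(\vartheta+\vartheta')-\arctan\big(2\phi(\vartheta)+2\phi(\vartheta')\big)\in\tfrac\pi2+\pi\mathbb Z .$$
The left side is strictly increasing in $\vartheta'$ and gains $\pi$ over a period. This gives (U). Any Lipschitz extension of $\phi$ has finite area. ∎

## 4. Flat minimizers are ruled

### Standard facts

We use the following properties of intrinsic Lipschitz functions.

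* **(F1)** [BCS] A continuous $u$ is intrinsic Lipschitz if and only if, locally and for some $L$,
$$|u(y',z')-u(y,z)|\le L\big(|y'-y|+|z'-z-u(y,z)(y'-y)|^{1/2}\big).$$
* **(F2)** [FSS, CMPS] For almost every $w$, the blow-ups $u_{w,r}$ converge locally uniformly to $\mathcal Bu(w)\,y$. If $u\in C^1_H$, this holds for every $w$ [ASV, BS].
* **(F3)** [FSS] The maximum and minimum of two intrinsic Lipschitz functions are intrinsic Lipschitz.

By (F2), if $u\le v$ then $\mathcal Bu=\mathcal Bv$ a.e. on $\{u=v\}$. Hence $\mathcal B\min(u,v)=\mathcal Bu$ a.e. on $\{u\le v\}$, and similarly for the maximum. Functions with bounded $\mathcal B$ may be glued continuously along smooth curves, since the field $(u,u^2/2)$ then has no jump.

For a polynomial $P$ of degree at most two and $r,k\ne0$, consider the change of variables
$$\tilde u(y,z)=\frac{u\big(y_0+ry,\ P(y_0+ry)+kr^2z\big)-P'(y_0+ry)}{kr}.\tag{4.1}$$
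It preserves horizontal lines and flatness. At corresponding points, $\mathcal B\tilde u=(\mathcal Bu-P'')/k$. Special cases are the blow-ups and the area-preserving reflections $-u(y,-z)$ and
$$u^*(y,z)=-u(-y,z).$$

### Viscosity solutions

For smooth $\psi$ put $\mathcal M\psi=(\partial_y+\psi\partial_z)\mathcal B\psi$. A continuous $u$ is a *subsolution* if $\mathcal M\psi(w)\ge0$ whenever a smooth $\psi$ touches $u$ locally from above at $w$. *Supersolutions* are defined with touching from below and the opposite inequality. A *solution* is both.

These classes are closed under locally uniform limits, by the usual strict-maximum argument. The changes (4.1) preserve solutions, and preserve subsolutions when $kr>0$.

**Lemma 4.1.** *Let $v_n\to v$ locally uniformly, with $v_n$ intrinsic Lipschitz. Let $W_n$ be smooth convex functions such that $W_n''$ converges locally uniformly to a positive function. If $v$ is not a subsolution, there are a closed disc $V$ and $\varepsilon_0>0$ such that, for all large $n$, an intrinsic Lipschitz modification of $v_n$ inside $V$ decreases $\int_V W_n(\mathcal Bv_n)$ by at least $\varepsilon_0$.*

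*In particular, minimizers are solutions.*

*Proof.* Let $\psi$ touch $v$ from above at $w$, with $\mathcal M\psi(w)<0$. Add $|\cdot-w|^4$ to $\psi$, choose a small disc $V$ around $w$, and then subtract a small constant from $\psi$. We obtain $v<\psi$ on $\partial V$, $v(w)>\psi(w)$, and $\mathcal M\psi+\frac12(v-\psi)\partial_z\mathcal B\psi<0$ on $V$.

In $V$ put $\tilde v_n=\min(v_n,\psi)$. Convexity and integration by parts give
$$\begin{aligned}\int_V\big(W_n(\mathcal Bv_n)-W_n(\mathcal B\tilde v_n)\big)&\ge\int_VW_n'(\mathcal B\psi)(\mathcal Bv_n-\mathcal B\tilde v_n)\\&=-\int_V(v_n-\psi)_+W_n''(\mathcal B\psi)\Big(\mathcal M\psi+\tfrac12(v_n-\psi)\partial_z\mathcal B\psi\Big).\end{aligned}$$
The last expression has a positive limit. For the final assertion, apply this to the constant sequences $u$ and $-u(y,-z)$. ∎

### The sliding principle

For the rest of this section, $u$ is an intrinsic Lipschitz solution on $\Omega$ and every point is flat. A *characteristic* is a solution of $\chi'=u(y,\chi)$.

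For each $w$, fix a sequence $r_j$ as in the definition of flatness. The limit is a solution depending only on $y$, so it is both convex and concave. Hence it equals $m(w)y$ for some number $m(w)$. By (F1), $m$ is locally bounded.

Let $w=(y_0,z_0)$. If $\chi$ is $C^{1,1}$ on one side of $y_0$, with $\chi(y_0)=z_0$ and $\chi'(y_0)=u(w)$, then on that side
$$\frac{u\big(y_0\pm r_j,\chi(y_0\pm r_j)\big)-u(w)}{\pm r_j}\longrightarrow m(w).\tag{4.2}$$

Put $g_P(y)=P'(y)-u(y,P(y))$. This is positive exactly when $\ell_P(y)\in E_u$.

**Lemma 4.2.** *Let $\ell_{P_\tau}([a,b])$, $0\le\tau\le1$, be a continuous family of segments in $\Omega\times\mathbb R$ whose endpoints lie in $E_u$. If the segment for $\tau=0$ lies in $E_u$, then all of them do.*

*Proof.* Choose $\rho>0$ so that, for every $\tau$ and $c_0^2+c_1^2\le\rho^2$, the segment of $P_\tau+c_0+c_1y$ lies in $\Omega\times\mathbb R$ and has endpoints in $E_u$.

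Suppose there is a first $\tau_*$ whose segment meets $S_u$. Take $\tau<\tau_*$ close to $\tau_*$, and normalize $P_\tau=0$ by (4.1). The perturbed segments fill the tube $\{a\le y\le b,\ f\le\rho^2\}$, where
$$f=x^2+(z-xy)^2,\qquad Yf=0 .$$
Let $\Sigma$ be the part of this tube where $x\le u$. It is compact, it avoids the ends of the tube, and $0<\min_\Sigma f<\rho^2$. Let $K$ be the set where the minimum is attained. Since $(f_x,f_z)\ne0$ wherever $f>0$, we have $K\subset S_u$ and $f_x\le0$ on $K$.

In fact $f_x<0$ on $K$. Otherwise, at some $p=(y_0,z_0,x_0)\in K$ we have $f_x=0$ and $f_z\ne0$. Flatness gives $u(y_0,z_0\pm r_j^2)=x_0+o(r_j)$. At the corresponding points of $S_u$,
$$f=f(p)\pm f_z(p)r_j^2+o(r_j^2),$$
which contradicts the minimality of $f(p)$.

Fix $\Lambda>\max_K|Y(f_x)/f_x|$, and let $p_\varepsilon$ minimize $f-\varepsilon e^{\Lambda y}$ on $\Sigma$. As $\varepsilon\downarrow0$, the points $p_\varepsilon$ approach $K$. So for small $\varepsilon$, the point $p_\varepsilon$ is interior to the tube, $f_x(p_\varepsilon)<0$, and $p_\varepsilon\in S_u$. The level set of $f-\varepsilon e^{\Lambda y}$ through $p_\varepsilon$ is locally the graph of a smooth function $\psi$, which touches $u$ from above.

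Write $\mu=\mathcal B\psi$, and apply $\partial_y+\psi\partial_z$ twice to the equation of the level set. This gives
$$\mu f_x=\varepsilon\Lambda e^{\Lambda y},\qquad \mathcal M\psi=\mu\Big(\Lambda-\frac{Y(f_x)+\mu f_{xx}}{f_x}\Big).$$
At the touching point $\mu<0$, and $\mu\to0$ as $\varepsilon\to0$. So $\mathcal M\psi<0$ there for small $\varepsilon$, a contradiction. ∎

**Lemma 4.3.** *From every $w\in\Omega$ there issue, in the direction of increasing $y$, two $C^{1,1}$ characteristics $\chi_+$ and $\chi_-$. The function $\chi_+''$ is nondecreasing, $\chi_-''$ is nonincreasing, and both have right limit $m(w)$ at the initial point.*

*Proof.* Work in a neighbourhood where (F1) holds, and fix $M>L+L^2+L\sqrt M$. Let $w_0=(y_0,z_0)$ lie in a smaller neighbourhood, and let $h>0$ be small. With $s=y-y_0$, put
$$P_\nu=z_0+u(w_0)s+\tfrac\nu2s^2 .$$
For small $\varepsilon\ge0$ and $0\le s\le h$, (F1) gives
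$$g_{P_M+\varepsilon s}\ \ge\ \varepsilon+Ms-L\big(s+\sqrt{\varepsilon s}+s\sqrt M\big)\ \ge\ \tfrac\varepsilon2+(M-L-L^2-L\sqrt M)s .$$
Similarly, $g_{P_{-M}}(y_0+h)<0$. Let $\mu$ be the largest $\nu\in[-M,M]$ with $g_{P_\nu}(y_0+h)=0$.

Given $\nu_1\in(\mu,M)$ and sufficiently small $\varepsilon>0$, Lemma 4.2 applies to $P_\nu+\varepsilon s$ as $\nu$ decreases from $M$ to $\nu_1$. Letting $\varepsilon\to0$ and then $\nu_1\to\mu$, we find
$$g_{P_\mu}\ge0\ \text{ on }[y_0,y_0+h],\qquad g_{P_\mu}(y_0)=g_{P_\mu}(y_0+h)=0 .$$
Let $w_1=(y_0+h,P_\mu(y_0+h))$. Applying (4.2) at both ends gives
$$m(w_0)\le\mu\le m(w_1).$$

Start at $w$ and iterate this construction. On an interval independent of $h$, we obtain a $C^1$ piecewise quadratic function $\chi_h$. Its second derivative is nondecreasing and bounded by $M$, and $\chi_h'=u(y,\chi_h)$ at the nodes.

A subsequential limit as $h\to0$ is a characteristic $\chi_+$ whose derivative is convex and Lipschitz. By (4.2), the right derivative of $\chi_+'$ at the initial point is $m(w)$. The reflection $-u(y,-z)$ gives $\chi_-$. ∎

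**Proposition 4.4.** *The graph $S_u$ is ruled. The ruling through $w$ is unique and has slope $m(w)$. The function $m$ is continuous and equals $\mathcal Bu$.*

*Proof.* For $w=(y_0,z_0)$ put
$$P_w(y)=z_0+u(w)(y-y_0)+\tfrac12m(w)(y-y_0)^2 .$$
Suppose its graph over $[y_0,y_1]$ lies in $\Omega$. For small $\varepsilon>0$, consider the $C^{1,1}$ characteristics that start at $w$, are defined on some $[y_0,y_*]\subset[y_0,y_1]$, and satisfy $|\chi''-m(w)|\le\varepsilon$. They exist by Lemma 4.3, and their graphs stay in a compact subset of $\Omega$. By the Arzelà–Ascoli theorem, one of them has maximal $y_*$.

Let $w_*$ be its endpoint. By (4.2), $|m(w_*)-m(w)|\le\varepsilon$. If $y_*<y_1$, continue from $w_*$ by $\chi_+$ when $m(w_*)\le m(w)$, and by $\chi_-$ otherwise. The bound on $\chi''$ persists for a short time, contradicting maximality. So $y_*=y_1$.

Letting $\varepsilon\to0$ shows that $P_w$ is a characteristic on $[y_0,y_1]$. The reflection $u^*$ gives the same conclusion for decreasing $y$.

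By (4.2), every quadratic characteristic through $w$ has slope $m(w)$. This gives uniqueness. It also gives continuity of $m$, since $m$ is locally bounded and limits of rulings are rulings. Finally, $m=\mathcal Bu$ a.e. by (F2). ∎

## 5. Flat minimizers are Lipschitz

We need a parametric form of the energy. Let $\chi(y,s)$ be strictly increasing in $s$ and smooth in $y$, with $\chi$ and its $y$-derivatives Lipschitz in $s$. Then $v(y,\chi)=\chi_y$ defines a continuous function $v$. For a test function $\varphi$, put $\Phi=\varphi(y,\chi)$. We have
$$\int\big(v\varphi_y+\tfrac12v^2\varphi_z\big)=\iint\big(\chi_y\chi_s\Phi_y-\tfrac12\chi_y^2\Phi_s\big)=-\iint\chi_{yy}\chi_s\Phi .$$
Thus $\mathcal Bv(y,\chi)=\chi_{yy}$. For every continuous integrand $f$,
$$\int f(\mathcal Bv)=\iint f(\chi_{yy})\,\chi_s\,dy\,ds.\tag{5.1}$$

**Proposition 5.1.** *Let $u$ be a minimizer all of whose points are flat, and let $w_0=(y_0,z_0)\in\Omega$. For $w,w'$ near $w_0$ on different rulings, the complex zeros of $d=P_{w'}-P_w$ stay a fixed distance away from $y_0$.*

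*Proof.* Suppose not, and take offending pairs $w_n,w_n'\to w_0$. Their rulings are defined and disjoint on a fixed interval around $y_0$. So the zeros approaching $y_0$ are not real. After ordering each pair,
$$d_n=k_n\big((y-c_n)^2+r_n^2\big),\qquad k_n,r_n>0,\quad c_n\to y_0,\quad r_n\to0 .$$
Continuity of $m$ gives $k_n\to0$.

**Rescaling.** Apply (4.1) with $P_{w_n},c_n,r_n,k_n$. Put $q=1+y^2$ and $G=\{0\le z\le q(y)\}$. We obtain ruled functions $u_n$ on $G\cap\{|y|\le R_n\}$, where $R_n\to\infty$. The two boundary curves of $G$ are rulings.

Compact modifications do not change $\int\mathcal Bu$. By gluing, $u_n$ therefore minimizes $\int W_n(\mathcal B\,\cdot)$ with its own boundary values. Here $m_n=m(w_n)$ and
$$W_n(m)=\frac{W(m_n+k_nm)-W(m_n)-k_nmW'(m_n)}{k_n^2W''(m_n)}\ge0 .$$
Note that $W_n\to m^2/2$ in $C^2_{loc}$.

Label each ruling $P$ by $s=\frac14(P(1)+P(-1))\in[0,1]$, and write the rulings as
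$$\chi^n(y,s)=A_n(s)+B_n(s)y+C_n(s)y^2,\qquad A_n+C_n=2s .$$
If a quadratic $d$ is nonnegative on $[-2,2]$, its coefficients are bounded by a constant times $d(1)+d(-1)$. This follows by compactness, since such a $d$ cannot vanish at both $\pm1$ unless $d=0$. So $A_n,B_n,C_n$ are uniformly Lipschitz.

Pass to uniform limits $A,B,C$, and put $\chi=A+By+Cy^2$. Then $\chi$ is nondecreasing in $s$ for every real $y$. Writing dots for $s$-derivatives, we have
$$\dot A,\dot C\ge0,\qquad \dot B^2\le4\dot A\dot C.\tag{5.2}$$
Both $A$ and $C$ go from $0$ to $1$, and $B(0)=B(1)=0$.

### Case 1: $B\equiv0$

Put $\mathcal E(\chi)=\iint\chi_{yy}^2\chi_s$. Differences of $\mathcal E$ are taken over a bounded $y$-interval containing the modification. Let $\omega_R(y)=\omega(y/R)$, where $0\le\omega\le1$ is smooth, equals $1$ on $[-1,1]$, and is supported in $[-2,2]$.

First we decrease the energy of the graph parametrized by $sq(y)$. Put $\eta(s)=s(1-s)/2$. Let $\theta(y)$ increase from $0$ to $1$, with $\theta'q^2=j$, where $j=c\,\omega_{R_0}$ and $c>0$ is a normalizing constant.

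The function $(s+\eta\theta)q$ is strictly increasing in $s$. It defines a graph that agrees with that of $sq$ on $\partial G$ and for $|y|\ge2R_0$. Since $(\theta q)''=2\theta+j'/q$, expansion and integration by parts give
$$\begin{aligned}\mathcal E\big((s+\eta\theta)q\big)-\mathcal E(sq)&=4\int s\eta\,ds\int j'\,dy+\int\eta^2ds\int(\theta q)''j'\,dy\\&=\int\eta^2ds\int\Big(\frac{j'^2}q-\frac{2j^2}{q^2}\Big)dy .\end{aligned}\tag{5.3}$$
Fix $R_0$ large enough that this is negative.

Next we pass from $\chi$ to this graph at small cost. Put $e=C-A$, so that $e(0)=e(1)=0$, and let
$$\tilde\chi=(1-\omega_R)\chi+\omega_RCq=\chi+\omega_Re .$$
In $\mathcal E(\tilde\chi)-\mathcal E(\chi)$, the terms linear in $e$ sum to $\int\omega_R\,dy\int\frac d{ds}(4C^2e)\,ds=0$. The cubic term vanishes because $\int e^2\dot e\,ds=0$. What remains is
$$\iint\big(e^2(\omega_R'')^2\chi_s+4Ce\dot e\,\omega_R\omega_R''\big)=O(1/R).\tag{5.4}$$
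Fix $R\ge2R_0$ so that the sum of (5.3) and (5.4) is negative.

For large $n$, take the graph parametrized by
$$(1-\omega_R)\chi^n+\omega_R\big((1-\tfrac1n)C+\tfrac sn\big)q ,$$
which is strictly increasing in $s$. On $|y|\le R$ it is the graph of $sq$. Replace it there by the graph of $(s+\eta\theta)q$. This gives a competitor for $u_n$.

In (5.1), the second $y$-derivatives converge uniformly and the $s$-derivatives converge weakly-$*$. So the change in $\int W_n$ tends to half the sum of (5.3) and (5.4). This is negative, contradicting minimality.

### Case 2: $B\not\equiv0$

After reflecting in $y$, assume $B(s_*)>0$ for some $s_*$. Let $(a_n,b_n)$ be the component of $\{B_n>0\}$ containing $s_*$, and assume $a_n\to a$ and $b_n\to b$. Then $B\ge0$ on $[a,b]$ and $B(a)=B(b)=0$.

Let $G_n$ be the closed region between the rulings $a_n$ and $b_n$. Let $G_\infty$ be the closed region between $\chi(\cdot,a)$ and $\chi(\cdot,b)$. These regions are symmetric under $y\mapsto-y$.

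Redefine $u_n$ outside $G_n$, using the $z$-translates of its two boundary rulings as rulings. Then $u_n=u_n^*$ outside the interior of $G_n$. Both $u_n$ and $u_n^*$ minimize $\int W_n$ under modifications confined to compact subsets of $G_n\cap\{|y|<R_n\}$.

All slopes are bounded by a constant $K_0$. If $d>0$ is the difference of two rulings, then $0\le d(y)-|d'(y)|\tau+K_0\tau^2$ whenever $\tau>0$ and $|y|+\tau\le R_n$. Take $\tau=\sqrt{d(y)}$. On any bounded set, for large $n$, we get
$$|u_n(y,z)-u_n(y,z')|\le H|z-z'|^{1/2},\qquad H=1+K_0 .\tag{5.5}$$
So a subsequence converges locally uniformly to a function $v$, with $v(y,\chi)=\chi_y$ on $G_\infty$. Put $\Delta=v-v^*$. This function is even in $y$ and vanishes outside $G_\infty$.

**Step 1. For $y>0$,**
$$\Delta(y,z)\le1/y,\qquad\big|\{z:\Delta(y,z)>0\}\big|\le4 .\tag{5.6}$$

Let $z=\chi(y,s)$ with $s\in[a,b]$. Since $B(s)\ge0$, we can also write $z=\chi(-y,\sigma)$ with $\sigma\in[s,b]$. Put $T=A-y^2C$. Then $z-yv=T(s)$ and $z-yv^*=T(\sigma)$. Hence
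$$y\Delta=T(\sigma)-T(s)\le A(\sigma)-A(s)\le1 .$$

If $\Delta>0$, then $T(\sigma)>T(s)$ for some $\sigma>s$. By the rising sun lemma, such parameters $s$ lie in disjoint intervals, on each of which the increments satisfy $y^2\delta C\le\delta A$. The increment of $\chi(-y,\cdot)$ is nonnegative. So the increment of $\chi(y,\cdot)$ is at most $2\delta A+2y^2\delta C\le4\delta A$. Summing over the intervals proves (5.6).

**Step 2. The function $\min(v,v^*)$ is a subsolution in the interior of $G_\infty$.**

Suppose not. Apply Lemma 4.1 to $\min(u_n,u_n^*)$, obtaining a disc $V\subset\operatorname{int}G_\infty$ and $\varepsilon_0>0$. Take $R>1$ with $V\subset\{|y|<R\}$.

Put $h(y)=(|y|-R)_+$, and define $\xi$ by $\xi(0)=0$ and $\xi'=2H^2h$. Thus $|\xi|=H^2h^2$. On $|y|\le R+1$ set
$$u_n^+(y,z)=u_n^*(y,z-\xi)+\xi',\qquad u_n^-(y,z)=u_n(y,z+\xi)-\xi' .$$
Piecewise, these are changes of the form (4.1). So they are intrinsic Lipschitz, with $|\mathcal Bu_n^\pm|\le K_0+2H^2$. By (5.5),
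$$u_n^+\ge u_n^*+h,\qquad u_n^-\le u_n-h .$$

Therefore $\min(u_n,u_n^+)$ differs from $u_n$, and $\max(u_n^*,u_n^-)$ differs from $u_n^*$, only on
$$Z_n=\{|y|\le R+1,\ u_n-u_n^*>h\}\subset G_n .$$
For large $n$, (5.6) shows that $Z_n$ stays away from $|y|=R+1$. So these two functions are competitors for $u_n$ and $u_n^*$ respectively.

On $|y|\le R$ they equal $\min(u_n,u_n^*)$ and $\max(u_n,u_n^*)$. There, the sum of their energies equals the sum of the energies of $u_n$ and $u_n^*$. Improve the first competitor in $V$, and add the two minimality inequalities. This gives
$$\varepsilon_0\le c\,\big|Z_n\cap\{|y|>R\}\big|,$$
where $c$ is independent of $n$ and $R$. Let $n\to\infty$ and use (5.6):
$$\varepsilon_0\le c\,\big|\{|y|>R,\ \Delta\ge|y|-R\}\big|\le8c/R .$$
This is false for large $R$, which proves Step 2.

**Step 3. The function $\min(v,v^*)$ has a concave corner.**

Let $(a',b')\subset[a,b]$ be the component of $\{B>0\}$ containing $s_*$. By (5.2), both $\dot A$ and $\dot C$ are positive on a subset of $(a',b')$ of positive measure. So the open region $G'$ between $\chi(\cdot,a')$ and $\chi(\cdot,b')$ is connected. It is also symmetric in $y$.

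Taking twice the even part of $\int_{a'}^{b'}\chi_y\chi_s\,ds$ and integrating by parts gives
$$\int_{\chi(y,a')}^{\chi(y,b')}\Delta\,dz=2\int_{a'}^{b'}B\dot A\,ds-2y^2\int_{a'}^{b'}B\dot C\,ds .$$
Both integrals on the right are positive. Hence $\Delta$ takes both signs in $G'$.

Call a point of $G'$ a *vertex* if it lies on more than one curve $\chi(\cdot,s)$. Each vertex determines a nondegenerate interval of parameters. Different vertices determine intervals with disjoint interiors, because a nonzero nonnegative quadratic has at most one real zero. So there are only countably many vertices.

Removing the vertices and their mirror images leaves $G'$ connected. Thus $\Delta$ vanishes at a point $w=(\bar y,\bar z)\in G'$ for which the parameters in $\bar z=\chi(\bar y,s)=\chi(-\bar y,\sigma)$ are unique. The equation $\Delta(w)=0$ reads
$$B(s)+B(\sigma)=2\bar y\,\big(C(\sigma)-C(s)\big).$$
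The left side is positive, so $C(s)\ne C(\sigma)$.

By uniqueness of $s$, rulings through points tending to $w$ have parameters $s'\to s$. The difference $d=\chi(\cdot,s')-\chi(\cdot,s)$ has constant sign on $\mathbb R$. Hence $d'^2\le2d''d$, and $d''\to0$. It follows that the blow-ups of $v$ at $w$ converge to $2C(s)y$. Likewise, those of $v^*$ converge to $2C(\sigma)y$.

By Step 2, $\min(2C(s)y,\,2C(\sigma)y)$ is therefore a subsolution. But $\psi=(C(s)+C(\sigma))y-y^2$ touches it from above at the origin, and $\mathcal M\psi=-2$. This contradiction completes Case 2. ∎

**Proof of Theorem 3.** Assume (a). By Lemma 4.1 and Proposition 4.4, $S_u$ is ruled and $\mathcal Bu$ is the slope of the rulings. Proposition 5.1 gives (3.3) near every point. As in Section 3, $u$ and $\mathcal Bu$ are then locally Lipschitz. This proves (d).

Clearly (d) implies (b) and (c), and (b) implies (a) by (F2).

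Finally, assume (c). Blow-ups are precompact by (F1). The $L^3$ norm of $\partial_zu_{w,r}$ on a bounded set equals the $L^3$ norm of $u_z$ on a set shrinking to $w$, so it tends to zero. This gives (a). ∎

**Proof of Corollary 4.** By Theorem 3, $u$ is locally Lipschitz. So $u+\varepsilon\varphi$ is a competitor for every $\varphi\in C_c^\infty(\mathbb R^2)$. Hence the first variation of area vanishes and the second is nonnegative. By [NS, Theorem 1.1], an entire locally Lipschitz function with these properties has the form $ay+b$. ∎

## 6. Proof of Theorem 5

Let $0<\delta<1/4$. Take the convex lens with
$$\gamma_2=-\gamma_1=\gamma,\qquad\gamma(z)=\min(1,\,2-\delta|z|),\qquad|z|<2/\delta .$$
Put $\psi(z)=(\delta-|z|)_+$. For both data below, $\zeta\le(1+\delta/4)(1+\delta)(1+4\delta)$, which tends to $1$ as $\delta\to0$.

**(i)** Take $\phi_1=0$ and $\phi_2=(1+\delta)\psi$. Suppose a minimizer $v\in C(\bar D)$ with these boundary values is $C^1_H$ or locally Lipschitz in $D$. By Theorem 3 it is ruled.

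Along a ruling $P$, the function $P'$ is affine with endpoint values in $[0,2\delta]$. So a ruling through a point with $|z|\le1$ stays in $|z|\le2$ and joins $y=-1$ to $y=1$. Alignment of its endpoints means
$$P(-1)=P(1)-\phi_2(P(1)).$$

Taking limits of rulings, we obtain quadratic characteristics $P,\tilde P$ on $[-1,1]$ with $P(1)=-\delta$ and $\tilde P(1)=0$. Then $P(-1)=-\delta$ and $\tilde P(-1)=-\delta-\delta^2$. So $\tilde P-P$ has a simple zero in $(-1,1)$. At that zero both derivatives equal the same value of $v$, a contradiction.

**(ii)** Take $\phi_2=-\phi_1=\psi$, and put $p_i(s)=(\gamma_i(s),s,\phi_i(s))$. For $s<s'$,
$$Q(p_i(s),p_i(s'))\ge(1-\delta^2)(s'-s)>0 .$$
Moreover,
$$Q(p_1(s),p_2(s'))=Q(p_2(s),p_1(s'))=s'-s-\tfrac12\big(\gamma(s)+\gamma(s')\big)\big(\psi(s')-\psi(s)\big).$$
This is nonnegative for $s\le s'$. It vanishes if $s=s'$, and also if both $s$ and $s'$ lie in $[-\delta,0]$.

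Let $\lambda$ be any increasing homeomorphism of $[-2/\delta,2/\delta]$ equal to the identity outside $[-\delta,0]$. After rescaling the parameter interval, $\alpha=p_1$ and $\beta=p_2\circ\lambda$ satisfy the hypotheses of Proposition 3.1. So each $\lambda$ gives a locally Lipschitz extension of $\phi$ of least area. This area is finite, as in the proof of Corollary 2.

A locally Lipschitz function determines its characteristics uniquely. Hence different $\lambda$ give different minimizers. ∎

## References

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[ASV] L. Ambrosio, F. Serra Cassano, D. Vittone, Intrinsic regular hypersurfaces in Heisenberg groups, *J. Geom. Anal.* 16 (2006).

[BCS] F. Bigolin, L. Caravenna, F. Serra Cassano, Intrinsic Lipschitz graphs in Heisenberg groups and continuous solutions of a balance equation, *Ann. Inst. H. Poincaré Anal. Non Linéaire* 32 (2015).

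[BS] F. Bigolin, F. Serra Cassano, Distributional solutions of Burgers' equation and intrinsic regular graphs in Heisenberg groups, *J. Math. Anal. Appl.* 366 (2010).

[CMPS] G. Citti, M. Manfredini, A. Pinamonti, F. Serra Cassano, Smooth approximation for intrinsic Lipschitz functions in the Heisenberg group, *Calc. Var. PDE* 49 (2014).

[DGN] D. Danielli, N. Garofalo, D. M. Nhieu, A notable family of entire intrinsic minimal graphs in the Heisenberg group which are not perimeter minimizing, *Amer. J. Math.* 130 (2008).

[FSS] B. Franchi, R. Serapioni, F. Serra Cassano, Differentiability of intrinsic Lipschitz functions within Heisenberg groups, *J. Geom. Anal.* 21 (2011).

[GV] G. Giovannardi, S. Verzellesi, The Bernstein problem in higher dimensional Heisenberg groups, arXiv:2610.13913.

[MSV] R. Monti, F. Serra Cassano, D. Vittone, A negative answer to the Bernstein problem for intrinsic graphs in the Heisenberg group, *Boll. Unione Mat. Ital.* (9) 1 (2008).

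[MV] R. Monti, G. Vianello, Plateau's problem for intrinsic graphs in the Heisenberg group, *Ann. Sc. Norm. Super. Pisa Cl. Sci.* (2026); arXiv:2507.17714.

[NS] S. Nicolussi, F. Serra Cassano, The Bernstein problem for Lipschitz intrinsic graphs in the Heisenberg group, *Calc. Var. PDE* 58 (2019); arXiv:1809.04586.

[NSV] S. Nicolussi Golo, F. Serra Cassano, M. Vedovato, The Bernstein problem for Sobolev intrinsic graphs in the Heisenberg group, arXiv:2508.13717.

[P] S. D. Pauls, H-minimal graphs of low regularity in $\mathbb H^1$, *Comment. Math. Helv.* 81 (2006).

[Y] R. Young, Area-minimizing ruled graphs and the Bernstein problem in the Heisenberg group, *Calc. Var. PDE* 61 (2022); arXiv:2105.08890.
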